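# False discovery rate control with multivariate $p$-values: a proof by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract:** Chi showed that multiple testing based on nested regions of multivariate $p$-values has false discovery rate (FDR) exactly $(1-a)\alpha$, where $a$ is the proportion of false nulls and $\alpha$ is the control parameter. His proof is a reduction to the Benjamini–Hochberg theorem. We prove both results at once by a short induction. After the $p$-values outside the region of size $\alpha$ are discarded, what remains is the same procedure on fewer nulls, with a new control parameter. The proof uses no martingale, leave-one-out count or order statistic. We also give short proofs of Chi's results on maximum power, for known and for partially known distributions.

## 1. Introduction

When each null hypothesis comes with several $p$-values, there is no canonical way to rank the nulls. Chi [5] ranks them by a nested family of regions in the unit cube, and lets the data decide how large a region to use. Suppose $n$ nulls are tested, of which $N$ are true, and $R$ are rejected, of which $V$ are true. Put $\mathrm{FDP}=V/(R\vee1)$. The criteria in [5] are
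$$
\mathrm{FDR}=E[\mathrm{FDP}],\qquad \mathrm{pFDR}=\frac{\mathrm{FDR}}{P(R>0)},\qquad \text{power}=E\left[\frac{R-V}{(n-N)\vee 1}\right].
$$

The main theorem of [5], its Theorem 3.1, gives the exact FDR for every choice of regions. Its proof converts the regions into univariate $p$-values and then quotes the FDR formula for the Benjamini–Hochberg (BH) procedure [2, 3, 8, 14]. The real work therefore lies in that formula. The simplest proofs of it that we know use optional stopping [14], a leave-one-out identity [3, 6], or a telescoping sum [7]. Wang [17] gives concise versions of all three.

Our approach is to condition once, on which $p$-values fall in the region of size $\alpha$. If $m$ of them do, then the procedure on $n$ nulls with parameter $\alpha$ coincides with the procedure on those $m$ nulls with parameter $m/n$. Induction on $n$ finishes the proof.

Section 2 fixes notation and illustrates this step. Section 3 proves the theorem, compares the proof with earlier ones, and considers regions with maximum power. Section 4 treats regions that approximate the optimal ones. Section 5 contains some remarks. The proof of the main theorem is complete in Section 3.1; the Appendix serves only the results on power.

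## 2. Preliminaries

### 2.1. Notation

Let $I=[0,1]^K$, let $\ell$ be Lebesgue measure, and let $\boldsymbol\xi_i\in I$ be the $p$-value of the null $H_i$. Write $\theta_i=\mathbf 1\{H_i\text{ is false}\}$. The random effects model of [5] is
$$
\begin{aligned}
&(\boldsymbol\xi_i,\theta_i)\text{ are i.i.d.},\quad P(\theta_i=1)=a\in(0,1),\\
&\boldsymbol\xi_i\sim\mathrm{Unif}(I)\text{ given }\theta_i=0,\qquad \boldsymbol\xi_i\sim G\text{ with density }g\text{ given }\theta_i=1.
\end{aligned}\tag{2.1}
$$
With $\sup g$ the essential supremum, set $\alpha_*=1/(1-a+a\sup g)$. The posterior probability of each null is at least $(1-a)\alpha_*$, so no procedure based on the $p$-values has a smaller pFDR.

### 2.2. An example

Take $K=1$, $n=8$, $\alpha=.4$, and $p$-values
$$.02,\ .08,\ .18,\ .32,\ .5,\ .6,\ .7,\ .9.$$
The BH procedure compares the $k$th smallest with $.05k$ and rejects the first two. Now keep the four values below $.4$ and divide them by $.4$, which gives $.05,\ .2,\ .45,\ .8$. On these, the BH procedure with parameter $4/8$ compares the $k$th smallest with $.125k$. The comparisons are the old ones on a new scale, so the same two nulls are rejected. Moreover, a uniform variable that is conditioned to lie below $.4$ and then divided by $.4$ is again uniform.

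## 3. FDR control using nested regions

### 3.1. The procedure and its FDR

Let $\{D_t,\ 0\le t\le1\}$ be Borel sets with $D_s\subset D_t$ for $s<t$. Denote by $R(t)$ the number of $i$ with $\boldsymbol\xi_i\in D_t$, and by $V(t)$ the number of true nulls among them.

**Description** For a control parameter $\alpha\in(0,1)$, the procedure of [5] is
$$
\text{reject the }H_i\text{ with }\boldsymbol\xi_i\in D_\tau,\qquad \tau=\sup\left\{t\in[0,1]:\ \frac t\alpha\le\frac{R(t)\vee1}{n}\right\}.\tag{3.1}
$$
The BH procedure is the case $K=1$, $D_t=[0,t]$. □

**Theorem 3.1.** *Fix which $N$ of the $n$ nulls are true. Suppose that their $p$-values are independent of each other and of the remaining $p$-values, and satisfy $P(\boldsymbol\xi_i\in D_t)=t$ for $t\in[0,1]$. Then procedure (3.1) has $\mathrm{FDR}=\alpha N/n$.*

*In particular, under (2.1), if $\ell(D_t)=t$ for all $t$, then $\mathrm{FDR}=(1-a)\alpha$.*

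*Proof.* We use induction on $n$, for all regions, distributions and $\alpha$ simultaneously. Let $S=\{i:\boldsymbol\xi_i\in D_\alpha\}$ and $m=|S|$. Since $E[V(\alpha)]=\alpha N$, it suffices to show that
$$
E[\mathrm{FDP}\mid S]=V(\alpha)/n.\tag{3.2}
$$
Only $t\le\alpha$ can satisfy the inequality in (3.1), so only nulls in $S$ can be rejected. If $m=0$ or $m=n$, the rejected set is exactly $S$ and (3.2) is immediate. This covers $n=1$.

If $0<m<n$, substituting $t=\alpha u$ turns that inequality into
$$
\frac{u}{m/n}\le\frac{R(\alpha u)\vee1}{m},\qquad u\in[0,1].
$$
So the procedure is just (3.1) applied to the $m$ nulls in $S$, with regions $D_{\alpha u}$ and parameter $m/n$. Conditioning on $S$ restricts each $\boldsymbol\xi_i$ separately, so it preserves the assumed independence. Each of the $V(\alpha)$ true nulls in $S$ has $P(\boldsymbol\xi_i\in D_{\alpha u}\mid S)=\alpha u/\alpha=u$. The induction hypothesis now gives
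$$
E[\mathrm{FDP}\mid S]=\frac mn\cdot\frac{V(\alpha)}{m},
$$
which is (3.2).

Under (2.1), condition on $\theta_1,\dots,\theta_n$ and use $E[N]=(1-a)n$. □

The last assertion is Theorem 3.1 of [5], without the right-continuity of $\{D_t\}$ assumed there. The first assertion contains the exact BH theorem in the form given in [17, Theorem 1], with arbitrary dependence among the false nulls.

### 3.2. Comparison with other proofs

The three proofs in [17] begin by expressing the threshold through the number of rejections, as $\tau=\alpha(R\vee1)/n$. Each then needs a device to handle the dependence between this threshold and the $p$-values.

- The martingale proof constructs a backward filtration in continuous time. It checks that $V(t)/t$ is a martingale and that $\tau$ is a stopping time, and then invokes the optional stopping theorem.
- The leave-one-out proof expands the FDR as a double sum over true nulls $i$ and values $r$ of $R$. It introduces the number $R_i$ of rejections when the $i$th $p-$value is replaced by $0$, and needs the fact that $R=r$ and $R_i=r$ are equivalent when that $p$-value is at most $\alpha r/n$.
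- The telescoping proof starts from the same double sum and compares conditional tail probabilities of $R$ at consecutive thresholds.

The proof above needs neither the threshold identity nor any of these devices. It makes one substitution in the definition of the procedure and conditions on one finite random set. The only expectation it computes is a binomial mean. It also applies to the regions directly, so the conversion to univariate $p$-values disappears.

Its ingredients have precedents. Induction with rescaling appears in Simes [13] and in the original proof of Benjamini and Hochberg [2]. These condition on a largest $p$-value and integrate over it, and [2] also requires a case analysis involving the false nulls. Conditioning on a count in order to shrink the problem is the idea of the inductive proof of Takács's ballot theorem [16]. That the BH rejections can be computed by repeatedly discarding large $p$-values is due to Madar and Batista [11]; see also Gao, Hu and Zhao [9]. Finally, the invariance of the uniform law under conditioning and rescaling also underlies the martingale in [14], and our induction can be viewed as a finite counterpart of that argument. We have not found the proof through (3.2) in the literature.

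### 3.3. Regions with maximum power

From now on assume (2.1). We compare (3.1) with possibly randomized procedures $\boldsymbol\delta=(\delta_1,\dots,\delta_n)$, where $\delta_i=\mathbf 1\{H_i\text{ is rejected}\}$, that satisfy two conditions.

(A) Given $\boldsymbol\xi_1,\dots,\boldsymbol\xi_n$, the decisions $\boldsymbol\delta$ are independent of $(\theta_1,\dots,\theta_n)$.

(B′) As $n\to\infty$, $R/n$ converges in probability to a constant.

Let $h(u)=\ell(\{g\ge u\})$ and $h^*(t)=\inf\{u\ge0:h(u)\le t\}$, with $\inf\emptyset=\infty$. The likelihood ratio regions are
$$
D_t=\{\boldsymbol x\in I: g(\boldsymbol x)\ge h^*(t)\}.\tag{3.3}
$$
The next result corresponds to [5, Proposition 3.2].

**Proposition 3.1.** *Suppose $h$ is continuous. Then the regions (3.3) are nested and right-continuous, with $D_1=I$ and $\ell(D_t)=t$. Procedure (3.1) based on them satisfies (A) and (B′). As $n\to\infty$, its power converges to a limit $\mathrm{Pow}_o(\alpha)$, and every procedure that satisfies (A), (B′) and $\mathrm{FDR}\le(1-a)\alpha$ has*
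$$\limsup_n\,\mathrm{power}\le\mathrm{Pow}_o(\alpha).$$
*In addition:*

1) *the procedure coincides with the BH procedure on $p_i=h(g(\boldsymbol\xi_i))$;*
2) *if $\alpha>\alpha_*$, then $\mathrm{Pow}_o(\alpha)>0$ and $\mathrm{pFDR}\to(1-a)\alpha$;*
3) *if $\alpha<\alpha_*$, then $\mathrm{Pow}_o(\alpha)=0$ and $\mathrm{pFDR}\to(1-a)\alpha_*$.*

Condition (B) of [5] asks that $R/n$ converge in probability (to a constant, as it is used there) along every sequence of samples whose empirical distribution functions converge uniformly. Interlacing two such sequences shows that the constant depends only on the limit distribution. By the Glivenko–Cantelli theorem, (B) therefore implies (B′), so Proposition 3.1 covers all the competitors allowed in [5].

Condition (B′) is also what [5] actually verifies for procedure (3.1). Read literally, (B) fails for the BH procedure, which rejects all of $\{\alpha i/n\}_{i\le n}$ and none of $\{\alpha(i+\frac12)/n\}_{i\le n}$.

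## 4. Analysis of power

Write $\boldsymbol x^\varepsilon=(x_1^\varepsilon,\dots,x_K^\varepsilon)'$. As in [5], suppose that $g$ is continuous on $I$, that $g(\boldsymbol x)<g(\boldsymbol 0)$ for $\boldsymbol x\ne\boldsymbol 0$, and that for some $\varepsilon>0$ and $\gamma_1,\dots,\gamma_K>0$,
$$
d(\boldsymbol x):=1-g(\boldsymbol x)/g(\boldsymbol 0)\sim\boldsymbol\gamma'\boldsymbol x^\varepsilon\qquad\text{as }\boldsymbol x\to\boldsymbol 0.\tag{4.1}
$$
For $\boldsymbol\nu$ with positive coordinates, let $B_t(\boldsymbol\nu)$ be the set of the form $\{\boldsymbol x\in I:\boldsymbol\nu'\boldsymbol x^\varepsilon\le u\}$ that has measure $t$. Let $\bar\nu=(\nu_1\cdots\nu_K)^{1/K}$ and $V_\varepsilon=\ell(\{\boldsymbol x\in I:\sum x_k^\varepsilon\le1\})$, and put
$$
T=T(\alpha,\boldsymbol\nu)=V_\varepsilon\left[\frac{(K+\varepsilon)(\alpha-\alpha_*)}{a\alpha_*^2\,g(\boldsymbol 0)\,\bar\nu\sum_k\gamma_k/\nu_k}\right]^{K/\varepsilon}.
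$$
Denote by $\mathrm{Pow}(\alpha)$ either the lower or the upper limit, as $n\to\infty$, of the power of (3.1) based on $B_t(\boldsymbol\nu)$. The following statements hold for both choices. They correspond to [5, Propositions 4.1 and 4.2].

**Proposition 4.1.** *For each $\alpha>\alpha_*$, the procedure based on $B_t(\boldsymbol\nu)$ has $\mathrm{pFDR}\to(1-a)\alpha$. As $\alpha\downarrow\alpha_*$, $\mathrm{Pow}(\alpha)\sim g(\boldsymbol 0)\,T$.*

By the inequality of arithmetic and geometric means, $T$ is largest when $\boldsymbol\nu$ is proportional to $\boldsymbol\gamma$.

**Proposition 4.2.** *Let $h$ be continuous and $\boldsymbol\nu=\boldsymbol\gamma$. Then $\mathrm{Pow}(\alpha)/\mathrm{Pow}_o(\alpha)\to1$ as $\alpha\downarrow\alpha_*$. Furthermore, let $\mathcal V$ and $\mathcal V_o$ be the sets of true nulls rejected using $B_t(\boldsymbol\gamma)$ and (3.3), respectively. Then, almost surely, $\limsup_n|\mathcal V\triangle\mathcal V_o|/|\mathcal V\cap\mathcal V_o|$ is bounded by a nonrandom quantity that tends to $0$ as $\alpha\downarrow\alpha_*$. The same holds for the rejected false nulls.*

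## 5. Discussion

Identity (3.2) explains why the $p$-values of false nulls do not affect the FDR. In the inductive step they enter the computation only through $m$, and $m$ cancels. The argument relies on independence. For positively dependent $p$-values, the proofs in [3, 7] remain the appropriate ones.

The proof of Proposition 3.1 in the Appendix shows the role of the consistency condition. It converts a bound on $E[V/(R\vee1)]$ into a bound on $E[V]/E[R]$, for which likelihood ratio regions are known to be optimal [1, 15]. Without such a condition the two problems can have different solutions; see [5, Example 3.2] and the general treatment by Nie and Wu [12].

## Appendix

### A.1. Theoretical details for Section 3

For nested regions in $I$ with $\ell(D_t)=t$, define
$$
F(t)=(1-a)t+aG(D_t),\qquad \mu(t)=G(D_t)/t,\qquad \lambda=1+(1/\alpha-1)/a.
$$
For $t>0$, the inequality $F(t)\ge t/\alpha$ is equivalent to $\mu(t)\ge\lambda$. Also, $\alpha>\alpha_*$ is equivalent to $\lambda<\sup g$. With $\sup\emptyset=0$, let
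$$
t_-=\sup\{t:\mu(t)>\lambda\},\qquad t_+=\sup\{t:\mu(t)\ge\lambda\}.
$$
Since $\mu$ is continuous on $(0,1]$ and $\mu(1)=1<\lambda$, we have $G(D_{t_\pm})=\lambda t_\pm$. The following lemma is a version of an argument of Genovese and Wasserman [10].

**Lemma A.1.1.** *Almost surely, all limit points of $\tau$ lie in $[t_-,t_+]$. All limit points of the power lie in $[\lambda t_-,\lambda t_+]$. If $t_->0$, then $\mathrm{pFDR}\to(1-a)\alpha$.*

*Proof.* Almost surely, $R(t)/n\to F(t)$, and the fraction of false nulls with $p$-values in $D_t$ tends to $G(D_t)$. Both limits are uniform in $t$, since the functions are monotone and the limits are continuous.

Every $t$ with $\mu(t)>\lambda$ thus eventually satisfies the inequality in (3.1), so $\liminf\tau\ge t_-$. Since $R(t)$ is nondecreasing, $\tau$ itself satisfies that inequality. Any limit point $t$ of $\tau$ therefore has $t/\alpha\le F(t)$, so $t\le t_+$. Fatou's lemma gives the bounds on power. If $t_->0$, then $P(R>0)\to1$, and Theorem 3.1 gives the last claim. □

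*Proof of Proposition 3.1.* The function $h$ falls continuously from $1$ to $0$. Hence $h(u)\le t$ if and only if $u\ge h^*(t)$. It follows that $D_t=\{h\circ g\le t\}$ and $\ell(D_t)=h(h^*(t))=t$. This gives the properties of the regions and statement 1).

For $0<s<t$, we have $g\ge h^*(s)$ on $D_s$ and $g<h^*(s)$ on $D_t\setminus D_s$, so $\mu$ is strictly decreasing. As $t\downarrow0$, $\mu(t)\to\sup g$, because $h^*(t)\le\mu(t)\le\sup g$ and $h^*(t)\to\sup g$. Thus $t_-=t_+=:t_*$, and $t_*>0$ if and only if $\alpha>\alpha_*$. By Lemma A.1.1 and its proof, $R/n\to F(t_*)$ and the power tends to $G(D_{t_*})$. This proves (B′), statement 2) and the first part of 3). Condition (A) is clear.

*Optimality.* For a competing procedure, let
$$
\varphi_n(\boldsymbol x)=\frac1n\sum_iP(\delta_i=1\mid\boldsymbol\xi_i=\boldsymbol x),\qquad t_n=\int\varphi_n .
$$
By (A) and Bayes' formula,
$$
E[V]/n=(1-a)t_n,\qquad E[R-V]/n=a\int\varphi_ng\le aG(D_{t_n}).\tag{A.1}
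$$
The inequality is that of Neyman and Pearson. It is trivial if $t_n=0$, and otherwise follows by integrating $(\mathbf 1_{D_{t_n}}-\varphi_n)(g-h^*(t_n))\ge0$. In particular, $E[R]/n\le F(t_n)$. Since $V=\mathrm{FDP}\cdot R$ and $0\le\mathrm{FDP}\le1$, condition (B′) yields
$$
(1-a)t_n=\mathrm{FDR}\cdot E[R]/n+o(1)\le(1-a)\alpha F(t_n)+o(1).
$$
Hence $\limsup t_n\le t_*$. Because $(n-N)/n\to a$, the power is $\int\varphi_ng+o(1)$. By (A.1), its upper limit is at most $G(D_{t_*})$.

*The pFDR for $\alpha<\alpha_*$.* This limit goes back to [4]. By Theorem 3.1, it suffices to show that $P(R>0)\to\alpha/\alpha_*$. The variables $U_i=F(p_i)$ are i.i.d. uniform, and $F$ is strictly increasing. Therefore $R>0$ if and only if $U_{(k)}\le F(\alpha k/n)$ for some $k$, where $U_{(k)}$ is the $k$th smallest $U_i$. Theorem 3.1 with $N=n$ gives Simes's identity
$$
P\big(U_{(k)}\le\beta k/n\text{ for some }k\big)=\beta,\qquad 0<\beta<1.
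$$
Since $F(t)\le t/\alpha_*$, we get $P(R>0)\le\alpha/\alpha_*$.

Conversely, let $0<\beta<\alpha/\alpha_*$. As $F(t)/t\to1/\alpha_*$ when $t\downarrow0$, there is $\eta>0$ with $F(\alpha s)\ge\beta s$ for $s\le\eta$. Since $\max_k|U_{(k)}-k/n|\to0$ and $\beta<1$, the probability that $U_{(k)}\le\beta k/n$ for some $k>\eta n$ tends to $0$. Hence $\liminf P(R>0)\ge\beta$. □

### A.2. Theoretical details for Section 4

*Proof of Proposition 4.1.* For $u\le\min\nu_k$, the substitution $z_k=(\nu_k/u)^{1/\varepsilon}x_k$ maps $\{\boldsymbol\nu'\boldsymbol x^\varepsilon\le u\}$ onto $\{\sum z_k^\varepsilon\le1\}$. So the former set is $B_t(\boldsymbol\nu)$ with $t=V_\varepsilon(u/\bar\nu)^{K/\varepsilon}$. For $\boldsymbol Z$ uniform on the latter set, $P(\sum Z_k^\varepsilon\le s)=s^{K/\varepsilon}$ for $s\in[0,1]$. By symmetry, $E[Z_k^\varepsilon]=1/(K+\varepsilon)$. Thus (4.1) gives, as $t\downarrow0$,
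$$
1-\frac{\mu(t)}{g(\boldsymbol 0)}=\frac1t\int_{B_t(\boldsymbol\nu)}d(\boldsymbol x)\,d\boldsymbol x\sim ct^{\varepsilon/K},\qquad c=\frac{\bar\nu\sum_k\gamma_k/\nu_k}{(K+\varepsilon)V_\varepsilon^{\varepsilon/K}}.\tag{A.2}
$$
In particular, $t_->0$ for $\alpha>\alpha_*$. As $\alpha\downarrow\alpha_*$, we have $\lambda\uparrow g(\boldsymbol 0)$. Then $t_+\to0$, because $\mu$ is continuous and less than $g(\boldsymbol 0)$ on $(0,1]$. From $\mu(t_\pm)=\lambda$ we obtain
$$
ct_\pm^{\varepsilon/K}\sim1-\frac{\lambda}{g(\boldsymbol 0)}=\frac{1/\alpha_*-1/\alpha}{ag(\boldsymbol 0)}\sim\frac{\alpha-\alpha_*}{a\alpha_*^2g(\boldsymbol 0)}.
$$
That is, $t_\pm\sim T$. Lemma A.1.1 completes the proof. □

*Proof of Proposition 4.2.* Write $B_t=B_t(\boldsymbol\gamma)$. The region (3.3) is $D_t=\{d\le v\}$, where $v=1-h^*(t)/g(\boldsymbol 0)\downarrow0$ as $t\downarrow0$. The function $d$ is bounded away from $0$ outside every neighborhood of $\boldsymbol 0$. So by (4.1), for any $\eta\in(0,1)$ and small $t$,
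$$
\{\boldsymbol\gamma'\boldsymbol x^\varepsilon\le(1-\eta)v\}\subset D_t\subset\{\boldsymbol\gamma'\boldsymbol x^\varepsilon\le(1+\eta)v\}.
$$
The volumes of the two enclosing sets bracket $t$, and their ratio is $[(1+\eta)/(1-\eta)]^{K/\varepsilon}$. Since $\eta$ is arbitrary, it follows that for any $\eta\in(0,1)$ and all small $t$,
$$
B_{(1-\eta)t}\subset D_t\subset B_{(1+\eta)t}.\tag{A.3}
$$
Integrating $d\ge0$ over these sets shows that (A.2) also holds for $D_t$, with the same $c$. As in the previous proof, $t_*\sim T$ and $\mathrm{Pow}_o(\alpha)\sim g(\boldsymbol 0)T\sim\mathrm{Pow}(\alpha)$.

Finally, fix $\eta\in(0,1)$ and take $\alpha$ close enough to $\alpha_*$. By Lemma A.1.1 and (A.3), almost surely both rejection regions eventually lie between $B_{(1-\eta)T}$ and $B_{(1+\eta)T}$. The law of large numbers then bounds the upper limit of the ratio for true nulls by $2\eta/(1-\eta)$. For false nulls it gives the bound $4\eta/(1-\eta)$, since $g(\boldsymbol 0)/2\le g\le g(\boldsymbol 0)$ on $B_{(1+\eta)T}$ when $T$ is small. □
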